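\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prb}{\mathsf{Pr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tau_{\mathsf A}}
\newcommand{\tS}{\tau_{\mathsf S}}

\begin{document}

\title{Hamilton Cycles in Unions of Random Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random motif graph whose motif is a uniformly random spanning tree of $K_n$. Frieze, Karo\'nski and Thoma proved in 1999 that the union of five such trees is Hamiltonian with high probability. We show that three trees suffice, which is best possible. More generally, for every fixed $k\ge3$ the union of $k$ trees contains $\lfloor (k-1)/2\rfloor$ edge-disjoint Hamilton cycles, and a further perfect matching if $k$ and $n$ are even. This too is best possible. We also prove the hitting time version: if the edges arrive one at a time, the packing appears as soon as the minimum degree is at least $k-1$ and no vertex has $k$ neighbors of degree $k-1$. All of these results hold for random $k$-out graphs as well, and the proof gives a polynomial time algorithm. In particular, we obtain hitting time, packing and constructive versions of the theorem of Bohman and Frieze that the random $3$-out graph is Hamiltonian.
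\end{abstract}

\maketitle

\section{Introduction}

In the Erd\H{o}s--R\'enyi random graph process, a Hamilton cycle appears w.h.p.\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.}\ at the moment when the minimum degree reaches two~\cite{AKS,Bol}. Bollob\'as and Frieze~\cite{BF} showed that the minimum degree governs edge-disjoint Hamilton cycles in the same way. These moments come after about $\frac12n\ln n$ edges, because the last few vertices are slow to receive any. A long line of work asks how many edges are needed in a model that supplies every vertex with some. A central example is the \emph{random $k$-out graph}, in which every vertex chooses $k$ random neighbors. Its Hamiltonicity was proved for $k=23$ by Fenner and Frieze~\cite{FF}, for $k=5$ by Frieze and {\L}uczak~\cite{FL}, for $k=4$ by Cooper and Frieze~\cite{CF}, and for the optimal value $k=3$ by Bohman and Frieze~\cite{BoF}.

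Anastos, Michaeli and Petti~\cite{AMP} introduced \emph{random motif graphs}, which are unions of randomly placed copies of a graph $H$. For every fixed $H$ they proved that Hamiltonicity again arrives together with minimum degree two. They asked which threshold and hitting time phenomena survive when the motif grows with $n$ or is itself random, and they named the uniform spanning tree as an example. For this motif a bounded number of copies already has strong properties. Unions of a few random spanning trees are expanders~\cite{FGRV}, and Frieze, Karo\'nski and Thoma~\cite{FKT} proved that w.h.p.\ two trees contain a perfect matching and five contain a Hamilton cycle. Whether three trees suffice is one of the problems in Frieze's survey~\cite{Fri}. Another is to give a constructive proof for the $3$-out graph.

Let $H_1,H_2,\dots$ be independent uniformly random spanning trees of $K_n$. We call them \emph{layers}, and write $U(n,k)$ for the multigraph $H_1\cup\dots\cup H_k$. The \emph{random tree process} inserts the edges of $H_1$ in a uniformly random order, then those of $H_2$, and so on. The multigraph formed by its first $m$ edges is denoted by $U_m$.

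The \emph{random out-process} is defined in the same way, except that each layer is formed by joining every vertex to another vertex, chosen uniformly and independently. In this case $U(n,k)$ is the random $k$-out graph with repeated choices allowed.

In this paper we solve both of the problems above. For each of the two processes we determine the exact step at which any fixed number of edge-disjoint Hamilton cycles appears. As for a fixed motif, it is the step at which the last local obstruction disappears. The obstruction, however, is no longer a single vertex of small degree.

\subsection{Notation}
The integer $k\ge3$ is fixed, $V=[n]$ and $G=U(n,k)$. We write $N_k$ for the number of edges of $G$, which is $k(n-1)$ or $kn$. Degrees count parallel edges, and two parallel edges form a cycle of length two.

We direct each layer and call its directed edges \emph{arcs}. A tree is directed towards an independent uniformly chosen \emph{root}. In the out-process an arc leaves the vertex that chose it, and there are no roots. In both cases, every vertex of a layer other than its root is the tail of exactly one arc of that layer.

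A multigraph has \emph{property $\cA_d$} if it contains $\lfloor d/2\rfloor$ Hamilton cycles and, when $d$ is odd, a perfect matching, such that no pair of vertices is used twice. Whenever a statement involves $\cA_d$ with $d$ odd, we assume that $n$ is even.

\subsection{Results}
The first result gives the exact number of trees needed for Hamiltonicity.

\begin{theorem}\label{thm:three}
W.h.p.\ the union of three independent uniformly random spanning trees of $K_n$ is Hamiltonian, and the union of two is not.
\end{theorem}

The remaining theorems hold for both processes. We begin with the optimal packing.

\begin{theorem}\label{thm:pack}
Let $k\ge3$ be fixed. W.h.p.\ $U(n,k)$ has property $\cA_{k-1}$ and has no $k$-regular spanning subgraph. The largest number of edge-disjoint Hamilton cycles in $U(n,k)$ is w.h.p.\ $\lfloor(k-1)/2\rfloor$.
\end{theorem}

A \emph{$k$-spider} consists of a vertex and $k$ distinct neighbors of it, called \emph{legs}, each of degree $k-1$. A $(k-1)$-regular spanning subgraph would have to use every edge at every leg, so a $k$-spider rules out $\cA_{k-1}$. This obstruction was identified by Bollob\'as, Fenner and Frieze~\cite{BFF} in random graphs conditioned on their minimum degree. Let
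\begin{align*}
\tA&=\min\{m: U_m\text{ has property }\cA_{k-1}\},\\
\tS&=\min\{m: U_m\text{ has minimum degree at least $k-1$ and no $k$-spider}\}.
\end{align*}
Thus $\tS\le\tA$ always.

\begin{theorem}\label{thm:hit}
Let $k\ge3$ be fixed. Then w.h.p.\ $\tA=\tS$.
\end{theorem}

For $k=3$, the process becomes Hamiltonian exactly when the last triple of degree two vertices with a common neighbor is destroyed. This happens when about $n^{2/3}$ edges of the third layer are still missing.

\begin{theorem}\label{thm:law}
Let $k\ge3$ and $\lambda>0$ be fixed, and let $m=\lfloor N_k-\lambda n^{1-1/k}\rfloor$. Then
\[
\lim_{n\to\infty}\Prb[U_m\text{ has property }\cA_{k-1}]=e^{-\mu(\lambda)},
\qquad\text{where}\quad
\mu(\lambda)=\frac{\big((k-1)e^{-k}\lambda\big)^k}{k!}.
\]
\end{theorem}

Finally, the cycles can be found efficiently.

\begin{theorem}\label{thm:alg}
Let $k\ge3$ be fixed. There is a randomized polynomial time algorithm which, given the $k$ trees or the $k$ choices of each vertex, w.h.p.\ finds the Hamilton cycles and the matching required by $\cA_{k-1}$ in $U(n,k)$.
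\end{theorem}

In the out-process, the probability that every vertex makes $k$ distinct choices is bounded away from zero. Hence Theorems~\ref{thm:pack} and~\ref{thm:alg} also hold for the $k$-out graph without repeated choices.

For the out-process, the existence statement in Theorem~\ref{thm:pack} with $k=3$ is the theorem of Bohman and Frieze, which we do not use. Random trees and $1$-out graphs are known to be close; see~\cite{MP} for a general coupling. This does not transfer Hamiltonicity, however. Three rooted trees are three random maps conditioned on an event of probability $n^{-3}$, whereas three random maps leave a vertex with only one neighbor with probability $\Omega(1/n)$. Results of the same type as Theorem~\ref{thm:pack} are known for random graphs conditioned on their minimum degree and for cores~\cite{BCFF,AF,Ana}.

Like~\cite{BoF}, we start from an almost spanning structure and complete it by P\'osa rotations~\cite{Pos} and reserved random edges. We rotate linear forests, as in~\cite{DMMPS}. We also use an idea of Frieze and Pittel~\cite{FP}: the edges involved in rotations form a subgraph with strong degree constraints. Two further ingredients drive the proof. First, we reserve arcs and then forget the orientation of what remains, which makes \emph{both} ends of a reserved arc random. Second, we show that rotations can only get stuck inside small, well separated subgraphs, and we cover these in advance. That step is the only one that uses the absence of spiders.

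\section{Spiders}\label{sec:spiders}

Give each vertex $v$ an independent uniform number $\xi_v\in[0,1]$, and insert the arcs of $H_k$ in decreasing order of the numbers of their tails. Let $G^p$ be obtained from $G$ by deleting the arcs of $H_k$ whose tail $v$ has $\xi_v\le p$. Then $G^p$ is one of the multigraphs $U_m$, and its minimum degree is at least $k-1$.

Adding edges to a multigraph of minimum degree at least $k-1$ cannot create a $k$-spider. Also $G$ has minimum degree at least $k$, so $\tS\le N_k$.

\begin{lemma}\label{lem:spider}
For every fixed $\lambda>0$ we have $\Prb[\tS\le N_k-\lambda n^{1-1/k}]\to e^{-\mu(\lambda)}$.
\end{lemma}

\begin{proof}
Let $p=\lambda n^{-1/k}$. W.h.p.\ $G^p$ lacks $(1+o(1))\lambda n^{1-1/k}$ edges of $G$. By monotonicity and the continuity of $\mu$, it suffices to show that $G^p$ has no $k$-spider with probability $e^{-\mu(\lambda)}+o(1)$.

Let $X$ count the sets of $k$ arcs of $H_1\cup\dots\cup H_{k-1}$ with a common head and distinct tails, such that each tail $v$ has $\xi_v\le p$ and has in-degree zero in $G$. Every such set gives a $k$-spider in $G^p$.

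By Lemma~\ref{lem:arcs} in the appendix, any $a$ prescribed arcs are present with probability at most $(n-1)^{-a}$. Consider connected subgraphs of $G$ of bounded size. The expected number of those with at least $k+1$ vertices satisfying $\xi_v\le p$ is $O(np^{k+1})=o(1)$. The expected number of those with a cycle and at least one such vertex is $O(p)=o(1)$. Call these two kinds of subgraph \emph{rare}.

Two distinct sets counted by $X$ that share a vertex form a rare subgraph. Hence the tuples that are not vertex-disjoint contribute $o(1)$ to each factorial moment of $X$. By Lemma~\ref{lem:arcs} with $\theta=0$, the vertex-disjoint $h$-tuples contribute
\[
(1+o(1))\Big(n\cdot\frac{((k-1)n)^k}{k!}\cdot n^{-k}e^{-k^2}p^k\Big)^h=(1+o(1))\mu(\lambda)^h .
\]
So $X$ is asymptotically Poisson with mean $\mu(\lambda)$.

Conversely, a root has degree $k-1$ in $G^p$ with probability at most $p$. A leg $v$ that is not a root has $\xi_v\le p$, and its only edges in $G^p$ are its $k-1$ outgoing arcs. If a deleted arc enters a leg, then this arc and the spider form a rare subgraph. Therefore w.h.p.\ $G^p$ has a $k$-spider only if $X>0$.
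\end{proof}

\section{Hamiltonicity and packings}\label{sec:ham}

From now on let $q=n^{-1/k}\ln n$. The main work lies in the following statement.

\begin{proposition}\label{prop:main}
W.h.p.\ every multigraph $G'$ with $G^q\subseteq G'\subseteq G$ that has no $k$-spider has property $\cA_{k-1}$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:three}--\ref{thm:law}]
Since $\mu(\lambda)\to\infty$ as $\lambda\to\infty$, Lemma~\ref{lem:spider} shows that w.h.p.\ $G^q$ has a $k$-spider. Then $G^q\subseteq U_{\tS}\subseteq G$, and Proposition~\ref{prop:main} gives Theorem~\ref{thm:hit}. Theorem~\ref{thm:law} now follows from Lemma~\ref{lem:spider}.

Taking $G'=G$ shows that $U(n,k)$ has $\cA_{k-1}$ w.h.p. If $k$ is even and $n$ is odd, the first $k-1$ layers already provide $\lfloor(k-1)/2\rfloor$ Hamilton cycles.

A $k$-spider of $G^q$ is also a $k$-spider of $U(n,k-1)$. For $k=3$ this shows that $U(n,2)$ is w.h.p.\ not Hamiltonian. With $k+1$ in place of $k$, it shows that w.h.p.\ $U(n,k)$ has a vertex of degree $k$ and no $k$-regular spanning subgraph. So it has no $\lfloor(k+1)/2\rfloor$ edge-disjoint Hamilton cycles.
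\end{proof}

We now set up the proof of the proposition. Lemmas~\ref{lem:reveal}--\ref{lem:traps} contain the probabilistic input, and are proved in Appendix~\ref{app:lemmas}.

\subsection{Reserved arcs}
Fix $\eps>0$, sufficiently small in terms of $k$. A vertex $v$ is \emph{late} if $\xi_v\le q$. Independently, each vertex is \emph{marked} with probability $\eps$. A vertex is \emph{special} if it is late or marked, and \emph{ordinary} otherwise.

An arc of $H_k$ with tail $v$ is \emph{hidden} if $v$ is marked, $v$ is not late, and some arc of $H_k$ with an ordinary tail enters $v$. Let $G_0$ be $G^q$ without the hidden arcs, and let $F$ be the spanning subgraph of $H_k$ that remains in $G_0$.

Every arc with an ordinary tail lies in $G_0$. So the tail of a hidden arc is not isolated in $F$, and the root of $H_k$ is isolated in $F$ with probability at most $\eps+q$. Hence, with probability at least $1-\eps-q$,
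\begin{equation}\label{eq:deg}
d_{G_0}(v)\ge k-1\ \text{ for all $v$,}\qquad d_{G_0}(v)\ge k\ \text{ for all $v$ that are not late.}
\end{equation}

Each component of $F$ either contains a cycle or is a tree directed towards a unique \emph{sink}. A \emph{block} is a tree component whose sink is the tail of a hidden arc. To \emph{reveal} a block is to reveal both ends of that arc. Let $\cF$ denote the following information:
\begin{itemize}
\item the layers $H_1,\dots,H_{k-1}$, the set of late vertices, and the root of $H_k$ if there is one;
\item the components of $F$ that are not blocks, with their orientations;
\item the blocks, as \emph{undirected} trees.
\end{itemize}
Thus $\cF$ determines the undirected multigraph $G_0$, but not the sinks of the blocks.

\begin{lemma}\label{lem:reveal}
Condition on $\cF$ and on the outcome of revealing some blocks, and let $C$ be another block. Let $x\in C$, and let $y$ lie outside $C$ and outside the revealed blocks. Then the hidden arc of $C$ is $x\to y$ with probability at least $(1-\eps)^{|C|}/(|C|n)$.
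\end{lemma}

\begin{lemma}\label{lem:blocks}
For every $\alpha>0$ there is $M=M(\alpha,\eps)$ such that, with probability at least $1-\eps-o(1)$, all but at most $\alpha n/4$ vertices lie in blocks with at most $M$ vertices.
\end{lemma}

\subsection{Systems and traps}
A \emph{system} is a list of graphs on $V$ in which no pair of vertices is used twice. It has $\lfloor(k-1)/2\rfloor$ members that are linear forests or Hamilton cycles and, if $k$ is even, one more member that is a matching. A system \emph{lies in} a multigraph if all of its pairs are adjacent there. Its \emph{defect} is $(k-1)n/2$ minus its number of edges. A vertex is \emph{saturated} if it meets $k-1$ edges of the system. Our aim is a system of defect zero that lies in $G'$.

\begin{lemma}\label{lem:system}
W.h.p.\ a system of defect $o(n)$ lies in $G_0$. It can be computed in polynomial time from the undirected multigraph $G_0$.
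\end{lemma}

A \emph{trap} is a connected subgraph $K$ of $G$, with at least one edge, such that
\begin{itemize}
\item[(a)] every vertex $v$ with $d_K(v)=1$ is late, and
\item[(b)] every edge of $K$ has an end $v$ with $d_K(v)\ge3$ or $d_{G_0}(v)\le k$.
\end{itemize}

\begin{lemma}\label{lem:traps}
There is $\delta=\delta(k)>0$ with the following property. Let $Z$ be the set of vertices that lie in a trap with at most $\delta n$ edges. Then w.h.p.:
\begin{itemize}
\item[(i)] $|Z|\le n/\ln^3n$;
\item[(ii)] every component of the multigraph formed by the edges of $G$ that meet $Z$ is either a tree with at most $k$ late vertices, or is unicyclic with no late vertex;
\item[(iii)] $Z$ can be computed in polynomial time from the directed layers and the sets of late and marked vertices.
\end{itemize}
\end{lemma}

By Lemma~\ref{lem:sparse}(iii) there is $\alpha=\alpha(k)>0$ such that w.h.p.
\begin{equation}\label{eq:alpha}
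\text{every set of fewer than $\alpha n$ vertices meets at most $\delta n$ edges of $G$.}
\end{equation}
We fix $\delta$, $Z$ and $\alpha$, and take $M$ from Lemma~\ref{lem:blocks}. The next three lemmas are deterministic. In them we assume \eqref{eq:deg}, \eqref{eq:alpha} and the conclusions of Lemma~\ref{lem:traps}.

\begin{lemma}\label{lem:cover}
Suppose that $G^q\subseteq G'\subseteq G$ and that $G'$ has no $k$-spider. Then $G'$ contains a forest $L$ with at most $n/\ln^2n$ edges and maximum degree at most $k-1$, in which every vertex of $Z$ has degree $k-1$.
\end{lemma}

\begin{proof}
Take a component of the multigraph formed by the edges of $G'$ that meet $Z$. If it has a cycle, delete one edge of the cycle. We obtain a tree in which every vertex of $Z$ has degree at least $k-1$. Call a vertex of $Z$ \emph{tight} if its degree in this tree is $k-1$.

If an edge was deleted, then there are no late vertices, so at most two vertices are tight. Otherwise the tight vertices are late and have degree $k-1$ in $G'$. In both cases at most $k$ vertices are tight, and no vertex has $k$ tight neighbors.

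Hang the tree from a vertex $u$ such that each branch at $u$ contains at most half of the tight vertices. Then $u$ has at most $k-1$ tight children, and every other vertex has at most $\lfloor k/2\rfloor\le k-2$. Proceed downwards from $u$. At each vertex, select the edges to its tight children. If the vertex is in $Z$, select further edges to children until it meets $k-1$ selected edges.

This is always possible. A vertex of $Z$ has at least $k-1$ children unless it is tight and different from $u$. In that case it has $k-2$ children, and the edge to its parent is already selected. Let $L$ consist of the selected edges of all components. It has at most $(k-1)|Z|$ edges.
\end{proof}

\subsection{Rotations}
Let $P$ be a member of a system. A pair $(x,y)$ of distinct vertices is \emph{active} for $P$ if $xy\notin P$ and $P+xy$ is again of the same kind, that is, a matching if $P$ is the matching, and a linear forest or Hamilton cycle otherwise. A system of positive defect has a member with an active pair.

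\begin{lemma}\label{lem:rotate}
Let $(s,y)$ be active for $P$, and let $t\ne s$ satisfy $st\notin P$. If $(s,t)$ is not active for $P$, then there is an edge $ts'\in P$ such that $P+st-ts'$ is of the same kind as $P$ and has $(s',y)$ as an active pair.
\end{lemma}

\begin{proof}
If $P$ is the matching, let $s'$ be the partner of $t$. Otherwise $P$ is a linear forest. Either $s$ and $y$ are ends of different paths, or they are the ends of a Hamilton path.

If $t$ lies on the path of $s$, let $s'$ be the neighbor of $t$ in the direction of $s$. The new path has the same vertices, and the end $s$ is replaced by $s'$.

Otherwise $t$ is an interior vertex of another path. Let $s'$ be a neighbor of $t$ on a side of that path that does not contain $y$. This side becomes a path with end $s'$ that avoids $y$.
\end{proof}

Given a system, a member $P$ and an active pair $(x,y)$, the \emph{search from $x$} builds a set $S$, starting from $S=\{x\}$. With each $s\in S$ it stores one system, which differs from the given one only in the member $P$, and in which $(s,y)$ is active for that member.

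Each $s\in S$ is processed once. We examine every edge $st$ of $G_0$ whose pair is not used by the system stored with $s$. If $(s,t)$ is active, we add $st$ to that system and stop; we say that the search \emph{augments}. Otherwise we apply Lemma~\ref{lem:rotate}. If the resulting vertex $s'$ is new, we put it in $S$ and store the resulting system with it. If no augmentation occurs, the search \emph{returns} $S$.

The degrees in the system stored with $s$ are obtained from the original degrees by adding one at $x$ and subtracting one at $s$. So an augmentation lowers the defect by one and lowers no degree.

\begin{lemma}\label{lem:search}
If the given system lies in $G$, $x\notin Z$, and the search from $x$ returns $S$, then $|S|\ge\alpha n$.
\end{lemma}

\begin{proof}
All stored systems lie in $G$. We build a subgraph $K$ of $G$ by doing the following for each $s\in S$. For every examined edge $st$, include this edge and an edge of $G$ that joins $t$ to the corresponding vertex $s'\ne s$. For every pair $st$ that is used by the system stored with $s$ and carries at least two parallel edges of $G_0$, include all of those edges.

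The multigraph $K$ is connected, each of its edges meets $S$, and each of its vertices outside $S$ has degree at least two. The system stored with $s$ uses at most $k-2$ pairs at $s$, so
\[
d_K(s)\ge d_{G_0}(s)-(k-2)\ge1\qquad\text{for all }s\in S .
\]
If $d_K(s)=1$, then $s$ is late by \eqref{eq:deg}. If $d_K(s)\le2$, then $d_{G_0}(s)\le k$. Hence $K$ is a trap. It contains $x\notin Z$, so it has more than $\delta n$ edges, and \eqref{eq:alpha} gives $|S|\ge\alpha n$.
\end{proof}

\subsection{Completing the system}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
Condition on an outcome of $\cF$ for which the conclusions of Lemmas~\ref{lem:blocks} and~\ref{lem:system} hold. The forest in Lemma~\ref{lem:cover} depends on the hidden arcs. We therefore define a procedure for \emph{every} forest $L\subseteq K_n$ with at most $n/\ln^2n$ edges and maximum degree at most $k-1$. There are $e^{o(n)}$ such forests. Let $Z_L$ be the set of vertices of degree $k-1$ in $L$.

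Take the system of Lemma~\ref{lem:system}, and delete its edges that share a vertex with an edge of $L$. Color the edges of $L$ properly with $k-1$ colors. Add two color classes to each linear forest and, if $k$ is even, the last class to the matching. The result is a system of defect $o(n)$ in which $Z_L$ is saturated.

We now perform up to $\lfloor\alpha n/(4M)\rfloor$ rounds, stopping if the defect reaches zero. In each round we choose a member $P$ with an active pair $(x,y)$, and do the following.
\begin{enumerate}
\item Search from $x$, obtaining a set $S$.
\item Choose $x'\in S\setminus Z_L$ in an unrevealed block $C$ with at most $M$ vertices.
\item In the system stored with $x'$, use the active pair $(y,x')$ to search from $y$, obtaining a set $S'$.
\item Reveal $C$. If its hidden arc is $x'\to y'$, where $y'\in S'$ and no other member uses the pair $x'y'$, add this edge to the system stored with $y'$ and adopt that system. Otherwise keep the system from the start of the round.
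\end{enumerate}
If either search augments, we adopt the augmented system and end the round at once. If either search returns fewer than $\alpha n$ vertices, the procedure \emph{aborts}. All choices are made by fixed rules from $\cF$, $L$ and the arcs revealed so far.

The revealed blocks never cover more than $\alpha n/4$ vertices. At most $\alpha n/4$ vertices lie outside blocks with at most $M$ vertices, and $|Z_L|=o(n)$. So step (2) is possible. Whenever we adopt a new system, the defect falls by one, and only the degree of $x'$ can decrease. Hence $Z_L$ stays saturated.

In step (4), at least $\alpha n-\alpha n/4-k\ge\alpha n/2$ vertices $y'\in S'$ lie outside $C$ and the revealed blocks, and are not joined to $x'$ by another member. By Lemma~\ref{lem:reveal}, given the past, this step succeeds with probability at least $\alpha(1-\eps)^M/(2M)$. We have $\Omega(n)$ rounds and need $o(n)$ successes. By the Chernoff bound, the probability that the procedure neither aborts nor reaches defect zero is $e^{-\Omega(n)}$. A union bound shows that w.h.p.\ this happens for no $L$.

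Altogether, with probability at least $1-2\eps-o(1)$, this last event holds together with \eqref{eq:deg}, \eqref{eq:alpha} and the conclusions of Lemmas~\ref{lem:blocks}--\ref{lem:traps}. Let $G'$ be as in the proposition, and take $L$ from Lemma~\ref{lem:cover}. The procedure for $L$ uses only edges of $L$, edges of $G_0$ and hidden arcs, so all of its systems lie in $G'$. The vertices $x,y$ chosen in a round are not saturated, so they lie outside $Z\subseteq Z_L$. By Lemma~\ref{lem:search} the procedure never aborts. It therefore reaches defect zero, and $G'$ has property $\cA_{k-1}$.

The statement of the proposition does not involve $\eps$, and $\eps$ may be arbitrarily small. This completes the proof.
\end{proof}

\section{Finding the cycles}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Suppose first that $\eps$ and $M$ are given. The algorithm samples the roots, if the layers are trees, and the sets of late and marked vertices. It computes $G_0$, the blocks, the system of Lemma~\ref{lem:system} and the set $Z$. It then constructs $L$ as in Lemma~\ref{lem:cover} with $G'=G$, and runs the procedure above.

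A search stores at most $n$ systems, and there are at most $n$ rounds. Hence, for $M=M(\alpha,\eps)$, the algorithm succeeds within a fixed polynomial time bound with probability at least $1-2\eps-o(1)$.

Now run it, with this time bound, for all $\eps\in\{1/2,1/3,\dots,1/n\}$ and all $M\in[n]$, and output any system of defect zero that is found. The probability of success tends to one.
\end{proof}

\section{Conclusion}

\subsection{The spanning tree as a motif}
For a fixed motif, minimum degree two is the hitting time for Hamiltonicity~\cite{AMP}. For the spanning tree it is not: two layers give minimum degree two, and almost all of a third layer is still needed. Theorem~\ref{thm:hit} shows that the underlying principle does survive. The hitting time is decided by a subgraph of bounded size, and the same subgraph decides it in the tree process and in the out-process.

\subsection{Future directions: other spanning motifs}
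Our results concern two motif distributions and a fixed number of layers. For a general random spanning motif the analogue of Lemma~\ref{lem:system} can fail, as it does for stars. It would be interesting to know whether a robust form of that lemma, together with the absence of local obstructions, always implies Hamiltonicity. Two concrete cases not covered here are $k$ growing with $n$, and uniform spanning trees of a dense regular expander in place of $K_n$. One may also ask for an algorithm that sees only the union of the trees.

\appendix

\section{Basic estimates}

We use the weighted form of Cayley's formula (see, e.g.,~\cite{Pit}). Summing over the trees on $\{0,\dots,m\}$ directed towards $0$,
\begin{equation}\label{eq:cayley}
\sum_{\text{trees}}\ \prod_{i=0}^m w_i^{\,\mathrm{indeg}(i)}=w_0(w_0+\dots+w_m)^{m-1}.
\end{equation}
In particular, a spanning rooted forest with components $C_0,\dots,C_m$ extends in exactly $|C_0|n^{m-1}$ ways to a tree directed towards the sink of $C_0$.

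\begin{lemma}\label{lem:arcs}
Let $A$ be a set of $a$ ordered pairs, let $Y\subseteq V$ and let $\theta\in[0,1]$. Let $N$ be the number of arcs of $H_i$ that enter $Y$ and are not in $A$. Then, with $0^0=1$,
\[
\E\big[\mathbf 1\{A\subseteq H_i\}\,\theta^N\big]\le(n-1)^{-a}\exp\Big(-(1-\theta)|Y|\,\frac{n-a-1}{n}\Big).
\]
If $a$ and $|Y|$ are bounded, and $A$ has distinct tails and no cycle, then the two sides are asymptotically equal.
\end{lemma}

\begin{proof}
For a tree, the left side is zero unless $A$ is a rooted forest, which then has $n-a$ components. Give a component $C$ the weight $|C\setminus Y|+\theta|C\cap Y|$. Sum \eqref{eq:cayley} over the choice of the root component, and divide by the number $n^{n-1}$ of rooted trees. This shows that the left side equals $n^{-a}(1-(1-\theta)|Y|/n)^{n-a-1}$.

In the out-process, the left side is zero or equals
\[
(n-1)^{-a}\prod_v\Big(1-(1-\theta)\frac{|Y\setminus\{v\}|}{n-1}\Big),
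\]
where $v$ runs over the $n-a$ vertices that are not tails in $A$. Here $\sum_v|Y\setminus\{v\}|\ge|Y|(n-a-1)$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is $\beta=\beta(k)>0$, and for every $\delta>0$ there is $\alpha=\alpha(k,\delta)>0$, such that w.h.p.:
\begin{itemize}
\item[(i)] every set of $m\le2\beta n$ vertices spans at most $4m/3$ edges of $G$;
\item[(ii)] $G$ has $o(n)$ pairs of parallel edges, and every family of vertex-disjoint cycles of $G$ has $o(n)$ members;
\item[(iii)] every set of fewer than $\alpha n$ vertices meets at most $\delta n$ edges of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:arcs} with $Y=\emptyset$. The probability that (i) fails is at most
\[
\sum_{1\le m\le2\beta n}\Big(\frac{en}{m}\Big)^m2^{km}\Big(\frac{2m}{n}\Big)^{4m/3},
\]
which is $o(1)$ for small $\beta$. The expected number of cycles of length $\ell$ is at most $2(2k)^\ell$. So w.h.p.\ at most $\sqrt n$ cycles have length at most $\ln\ln n$, which gives (ii).

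For (iii), such a set is the source of at most $k\alpha n\le\delta n/2$ arcs when $\alpha$ is small. The probability that some such set is entered by $\delta n/2$ arcs is at most $2^n2^{kn}(2\alpha)^{\delta n/2}$, which is $o(1)$ for small $\alpha$.
\end{proof}

\begin{lemma}\label{lem:exponent}
Let $s>0$ and $t,r\ge0$ satisfy $s+t+r=1$. Put $z=s/3$ and
\[
\psi_k=-s\ln s-t\ln t-r\ln r-(k-1)(s-t)\ln z+ks\ln(t+rz+sz^2)+kr\ln(1-s+sz).
\]
For every $\beta>0$ there is $\eta>0$ such that $\psi_k\le-\eta$ whenever $s\ge\beta$ and $k\ge3$.
\end{lemma}

\begin{proof}
We have $\psi_k=-t\ln t-r\ln r-t\ln s-(s-t)\ln3+k\phi$, where
\[
\phi=s\ln(t+rz+sz^2)+r\ln(1-s+sz)-(s-t)\ln z .
\]
Apply $\ln y\le\frac43y-1-\ln\frac43$ with $y=(t+rz+sz^2)/s$, and use $1-s+s^2/3\le e^{-s}$. This gives
\begin{equation}\label{eq:phi}
\phi\le t\big(\ln s+\tfrac43-\ln3\big)-\big(1+\ln\tfrac49\big)s+\tfrac4{27}s^3-\tfrac59rs .
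\end{equation}
In particular $\phi\le t(\ln s+0.235)-0.04s$. If $s\le3/4$, the first term is not positive. If $s>3/4$, then $\ln s\le-t$ bounds it by $t(0.235-t)<0.014$. In both cases $\phi<0$, so $\psi_k\le\psi_3$.

By \eqref{eq:phi},
\[
\psi_3\le t\ln\frac{e^4s^2}{9t}+r\ln\frac{e^{-5s/3}}{r}-1.66s+0.45s^3 .
\]
For every $\kappa>0$ we have $x\ln(y/x)\le y/\kappa+x(\ln\kappa-1)$. Also $e^4s^2/9+e^{-5s/3}\le1-\frac53s+7.5s^2$. Therefore
\[
\psi_3\le\Psi_\kappa(s):=\frac{1-\frac53s+7.5s^2}{\kappa}+(1-s)(\ln\kappa-1)-1.66s+0.45s^3 .
\]
Each $\Psi_\kappa$ is convex on $[0,1]$, and direct evaluation gives
\[
\begin{array}{ll}
\Psi_1(0)=0,&\Psi_1(0.3)<-0.01,\\
\Psi_e(0.3)<-0.05,\qquad&\Psi_e(0.5)<-0.02,\\
\Psi_6(0.5)<-0.03,&\Psi_6(1)<-0.07 .
\end{array}
\]
Using these on $[0,0.3]$, $[0.3,0.5]$ and $[0.5,1]$ respectively, we get $\psi_3\le-0.03s$.
\end{proof}

\section{Proofs of the lemmas of Section~\ref{sec:ham}}\label{app:lemmas}

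\begin{proof}[Proof of Lemma~\ref{lem:reveal}]
An outcome for $H_k$ and its hidden arcs that agrees with $\cF$ is specified by a sink $x_C$ in each block $C$, together with the heads of the arcs of $H_k$ outside $F$.

Fix such an outcome. The marks produce exactly the prescribed hidden arcs if and only if two conditions hold. First, each $x_C$ is marked and has an unmarked in-neighbor in $F$. Second, no tail of an arc of $F$ is marked and has an unmarked in-neighbor in $F$. Indeed, once all the $x_C$ are marked, every arc of $H_k$ outside $F$ has a special tail, and so plays no part in the definition of hidden arcs.

These conditions concern each component of $F$ separately. Hence the conditional probability of the outcome is proportional to $\prod_Cw(C,x_C)$, where $w(C,x)$ is the probability that the conditions hold in the block $C$ directed towards $x$. They require $x$ to be marked. Since $|C|\ge2$, they hold when $x$ is the only marked vertex of $C$. So
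\[
\eps(1-\eps)^{|C|-1}\le w(C,x)\le\eps .
\]

Now condition also on the revealed arcs. The number of choices for the remaining heads does not depend on the unrevealed sinks. This is clear in the out-process, and for trees it follows from the count after \eqref{eq:cayley}. Thus $x_C=x$ with probability at least $(1-\eps)^{|C|}/|C|$. Given all the sinks, the remaining heads are uniform among the admissible choices. In the out-process, the head of the arc at $x$ is then $y$ with probability $1/(n-1)$.

For a tree, consider the rooted forest formed by $F$ and the revealed arcs. Suppose that it has $m+1$ components, and let $C_0$ be the one containing the root. The component of $x$ consists of $C$ and some revealed blocks, so it does not contain $y$. There are $|C_0|n^{m-1}$ completions, and at least $|C_0|n^{m-2}$ of them contain the arc $x\to y$. So this arc has probability at least $1/n$.
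\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Fix a vertex $v$. No vertex is the tail of two arcs of $H_k$, so a path of length $\ell$ in $H_k$ has one of $\ell+1$ orientations. By Lemma~\ref{lem:arcs}, the expected number of such paths starting at $v$ is at most $\ell+1$.

A path of length $4h$ contains a directed path $u_0\to\dots\to u_{2h}$. If this lies in $F$, then there is no $i<h$ with $u_{2i}$ unmarked and $u_{2i+1}$ marked. So $F$ has a path of length $4h$ starting at $v$ with probability at most $(4h+1)(1-\eps+\eps^2)^h$.

Suppose that it has none. Then the component of $v$ in $F$ lies in the ball of radius $4h$ around $v$ in $H_k$, whose expected size is at most $(4h+1)^2$. This component is a block unless the ball contains a late vertex or the root, or the directed walk from $v$ repeats a vertex within $4h$ steps. For fixed $h$, these events have probability $o(1)$.

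Hence $v$ fails to lie in a block with at most $M$ vertices with probability at most
\[
(4h+1)(1-\eps+\eps^2)^h+(4h+1)^2/M+o(1).
\]
Choose $h$ and then $M$ to make this less than $\eps\alpha/4$, and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
For a multigraph $\G$ on $V$ and a partition $V=S\cup T\cup R$, let
\[
D_\Gamma(S,T)=2e_\Gamma(S)+e_\Gamma(S,R).
\]
We first show that w.h.p., for all partitions,
\begin{equation}\label{eq:hall}
D_{G_0}(S,T)\ge(k-1)(|S|-|T|)-o(n).
\end{equation}
We may assume that $|T|\le|S|$. Take $\beta$ from Lemma~\ref{lem:sparse}.

\smallskip
\textbf{Case: $|S|\le\beta n$.}
Let $S'$ consist of the vertices of $S$ that send at least two edges of $G_0$ to $T$, and let $e'=e_{G_0}(S',T)$. Then $e'\ge2|S'|$, and $3e'\le4|S'|+4|T|$ by Lemma~\ref{lem:sparse}(i). Hence $e'\le|S'|+2|T|$, and so $e_{G_0}(S,T)\le|S|+2|T|$. W.h.p.\ all but $o(n)$ vertices have degree at least $k$ in $G_0$. Thus $D_{G_0}(S,T)\ge(k-1)|S|-2|T|-o(n)$, which implies \eqref{eq:hall}.

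\smallskip
\textbf{Case: $|S|>\beta n$.}
Let $\Gamma$ be the union of $k$ independent uniform maps $V\to V$. Fix a partition with parts of sizes $sn$, $tn$, $rn$, and put $z=s/3$. Since the arcs of $\Gamma$ are independent,
\[
\E\big[z^{D_\Gamma(S,T)}\big]=(t+rz+sz^2)^{ksn}(1-s+sz)^{krn}.
\]
There are at most $(s^st^tr^r)^{-n}$ partitions with these sizes. By Markov's inequality and Lemma~\ref{lem:exponent}, the probability that one of them has $D_\Gamma(S,T)\le(k-1)(|S|-|T|)+\gamma n$ is at most
\[
e^{\psi_kn}(3/\beta)^{\gamma n}\le e^{-\eta n/2}
\]
for a suitable $\gamma=\gamma(k)>0$.

A layer, with a loop added at its root if it has one, is a uniform map conditioned on an event of probability at least $1/n$. So w.h.p.\ $D_G(S,T)\ge(k-1)(|S|-|T|)+\gamma n-2k$ for all partitions in this case. W.h.p.\ at most $2\eps n$ edges of $G$ are missing from $G_0$. Thus \eqref{eq:hall} holds, provided that $\eps\le\gamma/4$.

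\smallskip
Put $d=k-1$. The \emph{double cover} of $G_0$ is the bipartite multigraph on two copies of $V$ in which each edge $uv$ is replaced by the two edges $u'v''$ and $v'u''$. By the max-flow min-cut theorem, the largest number of edges in a subgraph of the double cover with maximum degree at most $d$ is
\[
\min_{X,Y\subseteq V}\big(d(n-|X|)+d(n-|Y|)+e(X',Y'')\big).
\]
With $S=X\cap Y$ and $T=V\setminus(X\cup Y)$, the expression is at least $dn-d(|S|-|T|)+D_{G_0}(S,T)$. By \eqref{eq:hall} this is at least $dn-o(n)$.

We round such a subgraph to a subgraph of $G_0$. Give each edge of $G_0$ the weight $0$, $\frac12$ or $1$, equal to half the number of its copies that are used. The weights at each vertex sum to at most $d$, with equality at all but $o(n)$ vertices. So the multigraph of edges of weight $\frac12$ has $o(n)$ vertices of odd degree.

Decompose each nontrivial component of this multigraph into one closed trail, or into trails that pair up its vertices of odd degree. By Lemma~\ref{lem:sparse}(ii) there are $o(n)$ trails. On a trail $e_1,\dots,e_m$, give weight $1$ to the edges $e_i$ with $i<m$ even, and weight $0$ to the others. No vertex sum increases, and the total weight falls by at most one per trail. After discarding parallel edges, we have a simple subgraph $Q\subseteq G_0$ with maximum degree at most $d$ and $dn/2-o(n)$ edges.

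Suppose that $d$ is odd. By K\H{o}nig's edge coloring theorem, the double cover of $Q$ has a matching with $n-o(n)$ edges. The same rounding, with $1$ in place of $d$, gives a matching of $Q$ with $n/2-o(n)$ edges. Make it the matching of the system and remove it from $Q$. Also remove one edge at each of the $o(n)$ vertices that still have degree $d$.

In either case, with $h=\lfloor d/2\rfloor$, we are left with $hn-o(n)$ edges and maximum degree at most $2h$. By Petersen's $2$-factor theorem, these edges split into $h$ graphs of maximum degree at most two. Deleting one edge from each cycle of each graph costs $o(n)$ edges, by Lemma~\ref{lem:sparse}(ii), and gives the linear forests. Every step is a flow, Euler tour or bipartite edge coloring computation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:traps}]
Put $\theta=1/(200k^2)$. We assume that $\eps\le\theta^2/2$, so each vertex is special with probability at most $\theta^2$.

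Call a vertex a \emph{source} if every arc of $G$ entering it belongs to $H_k$ and has a special tail. Call it \emph{light} if it is special or a source. A vertex $v$ with $d_{G_0}(v)\le k$ is light or is a root. Indeed, if $v$ is ordinary and not a root, then its $k$ outgoing arcs lie in $G_0$, so no arc of $G_0$ enters it.

A path, whose two ends may coincide, is \emph{thin} if of any two consecutive internal vertices at least one is light. For a connected subgraph $K\subseteq G$, let $c(K)=e(K)-v(K)+1$, and let $j(K)$ be its number of late vertices. A \emph{skeleton} of $K$ is a nonempty set $W\subseteq V(K)$ that contains all late vertices of $K$ and all vertices with $d_K\ne2$, and that cuts $K$ into thin paths. The number of these paths is $|W|+c(K)-1$.

Let $B=(k+1)(3k+8)$. Call $K$ \emph{tame} if $1\le e(K)\le\delta n$ and $K$ has a skeleton of size at most $B(c(K)+j(K)+1)$. Here $\delta\le1/20$ will be chosen below.

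\smallskip
\textbf{Step 1: patterns of thin paths.}
Label each internal vertex of a thin path $\mathsf x$ if it is special, $\mathsf s$ if it is an ordinary source, and $\mathsf o$ otherwise. The \emph{pattern} of the path records its length, these labels, and the layer and direction of each edge. A pattern with $m$ internal vertices, of which $m_{\mathsf x}$ are labeled $\mathsf x$ and $m_{\mathsf s}$ are labeled $\mathsf s$, is given the weight
\[
1.1^{m}\,\theta^{m_{\mathsf x}}\,e^{-0.9km_{\mathsf s}} .
\]

The vertices labeled $\mathsf x$ cut the path into \emph{runs}. An arc with an ordinary tail never enters a source. So the labels inside a run alternate between $\mathsf s$ and $\mathsf o$, and an edge between two internal vertices of a run is directed away from its end labeled $\mathsf s$. Since $ke^{-0.45k}<0.8$ for $k\ge3$, the runs with $m\ge1$ internal vertices have total weight at most
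\[
2\,(2k)^2\,k^{m-1}e^{-0.45k(m-1)}\,1.1^m\le10k^2\cdot0.88^m .
\]
The last bound also holds for $m=0$. Hence all runs together have weight at most $84k^2$. The total weight of all patterns that can occur is therefore at most
\begin{equation}\label{eq:patterns}
\sum_{h\ge0}(84k^2)^{h+1}(1.1\,\theta)^h\le168k^2 .
\end{equation}

\smallskip
\textbf{Step 2: counting tame subgraphs.}
Fix $c=c(K)$, $j=j(K)$ and $w=|W|$. Replacing the thin paths by edges gives a connected multigraph on $W$, which consists of a tree and $c$ further edges or loops. Up to isomorphism, the number of such multigraphs is at most
\[
4^w\binom{w^2+c-1}{c}\le4^w\,\frac{(w+c)^{2c}}{c!}\le4^we^{w+c}(w+c)^c .
\]
We then choose the set $X'\subseteq W$ of late vertices, in at most $2^w$ ways, and a pattern for each path. Finally we place the vertices of $K$ in $V$, in at most $n(n-1)^{v(K)-1}$ ways.

Let $X$ and $Y$ be the sets of vertices labeled $\mathsf x$ and $\mathsf s$. For this configuration to occur, the arcs of $K$ must be present. Every other arc entering $Y$ must lie in $H_k$, and the set $X''$ of the tails of those arcs must consist of special vertices. Given the layers, the probability that all vertices of $X'$ are late and all vertices of $X\cup X''$ are special is at most
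\[
q^j\,\theta^{2|(X\cup X'')\setminus X'|}\le q^j\,\theta^{|X|+|X''|-j}.
\]
Apply Lemma~\ref{lem:arcs} to each layer, using $e(K)\le n/20$. It follows that the configuration occurs with probability at most
\[
(n-1)^{-e(K)}\,e^{-0.9k|Y|}\,\theta^{|X|}\,(q/\theta)^j .
\]

Let $E_{c,j}$ be the expectation of $\sum_K1.1^{v(K)}$, where the sum is over the tame subgraphs with parameters $c$ and $j$. By \eqref{eq:patterns}, skeletons of size $w$ contribute at most
\[
n\,C_1^{w+c}\Big(\frac{w+c}{n-1}\Big)^cq^j,
\]
where $C_1$ depends only on $k$. We have $w\le B(c+j+1)$ and $w+c-1\le\delta n$. So there is a constant $C_2$, depending only on $k$, such that
\[
E_{c,j}\le n\,C_2^{c+j+1}\,q^j\,\min\Big\{\delta,\frac{c+j+1}{n}\Big\}^c .
\]

Take $\delta=\min\{1/20,\,1/(2C_2)\}$. For $c\ge2$, bound the last factor by $\delta^{c-2}(c+j+1)^2/n^2$. We obtain
\[
\sum_{c\ge2,\ j\ge0}E_{c,j}=O(1/n),\qquad
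\sum_{j\ge1}E_{1,j}=O(q),\qquad
\sum_{j>k}E_{0,j}=O(nq^{k+1}),
\]
all of which are $o(1)$. Moreover $E_{1,0}=O(1)$ and $\sum_{c,j}E_{c,j}=O(n)$. By Markov's inequality, w.h.p.
\begin{equation}\label{eq:tame}
\text{every tame $K$ satisfies }\ c(K)+j(K)/k\le1\ \text{ and }\ v(K)\le\ln^2n,
\end{equation}
and at most $\ln n$ tame subgraphs contain a cycle. We assume both from now on.

\smallskip
\textbf{Step 3: the size of $Z$.}
Call a trap \emph{small} if it has at most $\delta n$ edges. The leaves of a trap are late, so $c+j\ge1$, and at most $2c-2+j$ of its vertices have degree at least three. Take these vertices, the late vertices, the roots in the trap, and one arbitrary vertex. By condition (b) they form a skeleton, of size at most $2c+2j+k$. Hence small traps are tame. By \eqref{eq:tame}, each has at most $\ln^2n$ edges and a skeleton of size at most $3k$.

The union of two traps with a common vertex is a trap, and it is small if both are small. So the maximal small traps are vertex-disjoint, and they partition $Z$. Each of them contains a late vertex or a cycle. W.h.p.\ there are at most $2nq$ late vertices, so $|Z|\le(2nq+\ln n)\ln^2n$. This proves (i).

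\smallskip
\textbf{Step 4: the edges meeting $Z$.}
Suppose that a component $J$ violates (ii), that is, $c(J)+j(J)/k>1$. We construct a tame subgraph $K\subseteq J$ that violates \eqref{eq:tame}.

The vertices of $J$ outside $Z$ are pairwise nonadjacent in $J$. So we may start with one maximal small trap, and repeatedly attach another by a path with at most two edges. We stop when $K$ contains $k+1$ maximal small traps, or all of those in $J$. In the first case $c(K)+j(K)\ge k+1$, and so $c(K)+j(K)/k>1$.

In the second case, every edge of $J$ meets $K$. If $j(K)<j(J)$, then one more edge adds a late vertex to $K$. If $c(K)<c(J)$, then at most two more edges create a new cycle. After at most $k+1$ such steps we again have $c(K)+j(K)/k>1$.

In both cases, $K$ consists of at most $k+1$ disjoint small traps and at most $4(k+1)$ other edges. The skeletons of the traps and the ends of those edges form a skeleton of size at most $B$. Thus $K$ is tame, which is the required contradiction.

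\smallskip
\textbf{Step 5: computing $Z$.}
By \eqref{eq:patterns} and the probability bound of Step 2 with $X'=\emptyset$, the expected number of thin paths with at most $\ln^2n$ vertices is $O(n)$. So w.h.p.\ there are at most $n^2$ of them. Subpaths of thin paths are thin, so they can be listed by adding one edge at a time. By Step 3, the small traps are exactly the traps that are unions of at most $3k$ listed paths. Testing all such unions proves (iii).
\end{proof}

\end{document}
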